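\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\esp}{\mathbf{E}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Dup}{D^{\uparrow}}
\newcommand{\Ddn}{D^{\downarrow}}
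\newcommand{\eps}{\varepsilon}
\newcommand{\term}[1]{\textbf{#1}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[The complete system of Morse inequalities]{The complete system of Morse inequalities\\ for ordered eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The ordered eigenvalues of a smooth family of self-adjoint matrices have critical points of two kinds. The smooth ones produce the van Hove singularities of band theory. The non-smooth ones lie where eigenvalues collide. Berkolaiko and Zelenko proved Morse inequalities for each eigenvalue separately. This leaves open which numbers of critical points really occur, and in particular how many smooth critical points are forced by topology.

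We answer both questions for generic real symmetric and Hermitian families of any size, over a torus of any dimension or any other manifold with a perfect Morse function. We prove an identity that couples the Morse polynomials of all the eigenvalues, and we realize every solution of this identity by a family. It follows that $n$ eigenvalues over the $d$-torus have at least $n2^d$ smooth critical points in total, however they cross. Nevertheless, one of the eigenvalues may have no smooth critical point at all. This is possible precisely when $d\geq3$ in the real case and $d\geq5$ in the Hermitian case.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\FF$ is $\R$ or $\C$, and $a=\dim_\R\FF$. We write $\Sym_n$ for the space of self-adjoint $n\times n$ matrices over $\FF$, and $\Sym_n^0$ for its traceless part. We fix a closed connected manifold $M$ of dimension $d\geq1$. A \term{family} is a smooth map $F\colon M\to\Sym_n$. Its eigenvalues, listed in increasing order, are Lipschitz functions
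\[
\lambda_1\leq\lambda_2\leq\dots\leq\lambda_n
\]
on $M$, which we call \term{bands}.

Our purpose is to determine all possible numbers of critical points of the bands. The question comes from solid state physics, where $M$ is the torus $\T^d$ of quasimomenta; see \cite{Kuc16} for a survey. Van Hove \cite{vH53} observed that critical points of the bands cause singularities in the density of states, and that Morse theory makes them unavoidable. A smooth band has at least $2^d$ critical points if these are non-degenerate. Bands are usually not smooth where they touch, however, and a point of contact can take the place of a smooth critical point. Van Hove, and after him Phillips \cite{Ph56}, studied this effect in dimensions two and three.

A Morse theory that accounts for the contacts in every dimension was built by Berkolaiko and Zelenko \cite{BZ}. They identified the critical points of one band $\lambda_k$ and expressed their contributions through the homology of Grassmannians. They singled out the count of \emph{smooth} critical points as the main question for the physical application, and obtained lower bounds for $d=2$ and $d=3$ \cite[Corollary 2.5]{BZ}. We know of no later improvement of these bounds. A separate line of research asks whether differential and graph operators behave like generic matrix families \cite{CdV91,GK,FS,TY}. It includes the proof of the spectral edge conjecture by Tao and Yang \cite{TY}.

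To explain what a complete answer means, recall the scalar case. Fix a field $\Bbbk$, with $\Bbbk=\Z_2$ when $\FF=\R$. Let $P_M(t)=\sum\beta_\mu t^\mu$ be the Poincar\'e polynomial of $M$ over $\Bbbk$. For a Morse function $\phi$, let $P_\phi(t)$ be the sum of $t^{\mu}$ over its critical points, where $\mu$ is the index. The Morse inequalities say that
\begin{equation}\label{eq:classical}
P_\phi=P_M+(1+t)R,\qquad R\succeq0,
\end{equation}
where $R\succeq 0$ means that $R$ is a polynomial with nonnegative integer coefficients. The function $\phi$ is \term{perfect} if $R=0$. Tori, spheres and their products have perfect functions. On a manifold with a perfect function, \eqref{eq:classical} is the only restriction on $P_\phi$, because pairs of critical points of adjacent indices can be created at will.

For $n>1$, the inequalities of \cite{BZ} for the separate bands are not the only restrictions. We therefore have three tasks:
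\begin{enumerate}
\item to find the missing relations between different bands;
\item to show that no further relations exist;
\item to eliminate the non-smooth points from these relations.
\end{enumerate}
They are carried out in Theorems~\ref{thm:identity}, \ref{thm:converse} and~\ref{thm:smooth}, respectively.

\subsection{One identity for all the bands}

We first recall the notions of \cite[Section 1.1]{BZ}, in a form that treats all bands together.

\begin{definition}\label{def:critical}
A pair $(x,\lambda)\in M\times\R$ is a \term{critical point} of $F$ if there is a matrix $\rho\in\Sym_n$, called a \term{multiplier}, such that
\begin{equation}\label{eq:critical}
\rho\geq0,\qquad \Tr\rho=1,\qquad (F(x)-\lambda)\rho=0,\qquad \Tr\big(\rho\,dF(x)\big)=0.
\end{equation}
Let $\esp=\Ker(F(x)-\lambda)$ and $\nu=\dim\esp$. For $\xi\in T_xM$, let $\cH_x(\xi)$ be the compression of $dF(x)\xi$ to $\esp$. The critical point is \term{non-degenerate} if the following two conditions hold.
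\begin{itemize}
\item[(N)] The orthogonal complement of $\Ran\cH_x$, among the self-adjoint operators on $\esp$, is spanned by a positive definite operator.
\item[(S)] The restriction of the eigenvalue to the set $S$ of nearby points where it keeps multiplicity $\nu$ has a non-degenerate critical point at $x$.
\end{itemize}
The family is \term{generalized Morse} if all its critical points are non-degenerate.
\end{definition}

Condition (N) implies that $S$ is a submanifold of codimension
\[
s(\nu)=\nu-1+\tfrac12a\nu(\nu-1),
\]
and that the restricted eigenvalue is smooth and critical at $x$ \cite[Proposition 1.9]{BZ}. It also implies that the multiplier is unique and has rank $\nu$. Generalized Morse families are generic \cite[Theorem 1.13]{BZ}, and each has finitely many critical points.

A non-degenerate critical point has \term{type} $(\nu,\mu,k)$ if $\lambda=\lambda_k(x)=\dots=\lambda_{k+\nu-1}(x)$ and the critical point in (S) has index $\mu$. It is \term{smooth} if $\nu=1$ and \term{double} if $\nu=2$. Let $c_\mu(k)$ be the number of critical points of type $(1,\mu,k)$. We use a second variable $u$ to keep track of the band, and put
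\begin{equation}\label{eq:CD}
C_F(t,u)=\sum_{\mu,k}c_\mu(k)\,t^\mu u^{k-1},\qquad
D_F(t,u)=\sum_{\nu\geq2}t^\mu u^{k-1}\prod_{r=2}^{\nu-1}\big(u+t^{ar+1}\big).
\end{equation}
The second sum runs over the non-smooth critical points, $(\nu,\mu,k)$ being the type. If $d\leq4$ and $\FF=\R$, or if $d\leq7$ and $\FF=\C$, all such points are double and $D_F$ simply counts them.

These polynomials record the smooth and non-smooth parts of the Morse polynomials $P_{\lambda_k}$ of \cite{BZ}, taken over $\Bbbk$. Indeed, by \cite[Theorem 1.12 and Section 7]{BZ}, a point of type $(\nu,\mu,k)$ contributes $t^{\mu+s(i)}\binom{\nu-1}{i-1}_{t^a}$ to $P_{\lambda_{k+\nu-i}}$, for $1\leq i\leq\nu$. The $q$-binomial theorem turns the sum over $i$ into a product, so that
\begin{equation}\label{eq:BZpoly}
\sum_{k=1}^nu^{k-1}P_{\lambda_k}(t)=C_F+(u+t^{a+1})D_F.
\end{equation}

Write $[n]=1+u+\dots+u^{n-1}$. A triple of polynomials $B,\Ddn,\Dup\succeq0$ in $t$ and $u$ is \term{admissible} if
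\[
\deg_tB\leq d-1,\quad \deg_uB\leq n-1,\quad
\deg_t(\Ddn+\Dup)\leq d-a-1,\quad \deg_u(\Ddn+\Dup)\leq n-2.
\]

\begin{theorem}\label{thm:identity}
For every generalized Morse family $F\colon M\to\Sym_n$ there is an admissible triple such that
\begin{equation}\label{eq:identity}
C_F=P_M\,[n]+(1+t)B+(t^a-u)\big(\Ddn-t\Dup\big),\qquad D_F=\Ddn+\Dup.
\end{equation}
\end{theorem}

Substituting \eqref{eq:identity} into \eqref{eq:BZpoly} gives
\[
\sum_ku^{k-1}P_{\lambda_k}=P_M\,[n]+(1+t)\big(B+t^a\Ddn+u\Dup\big).
\]
Thus Theorem~\ref{thm:identity} contains the Morse inequalities over $\Bbbk$ for each band. It adds that every double critical point forces a term in the remainder of one of its two bands, and that different points force different terms. Our second result says that nothing more can be added.

\begin{theorem}\label{thm:converse}
Let $\phi$ be a Morse function on $M$, and let $B,\Ddn,\Dup$ be an admissible triple such that
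\[
C:=P_\phi\,[n]+(1+t)B+(t^a-u)\big(\Ddn-t\Dup\big)\succeq0.
\]
Then there is a generalized Morse family $F\colon M\to\Sym_n$ with $C_F=C$ and $D_F=\Ddn+\Dup$.

In particular, if $M$ has a perfect Morse function, then \eqref{eq:identity} characterizes the pairs $(C_F,D_F)$ among all pairs of polynomials with nonnegative integer coefficients.
\end{theorem}

\subsection{Combinatorial description of the smooth critical points}\label{sec:tokens}

Picture a smooth critical point of type $(1,\mu,k)$ as a token in the cell $(\mu,k)$ of an array, where $0\leq\mu\leq d$ and $1\leq k\leq n$. The cells with $\mu+a(k-1)=j$ form the $j$-th \term{diagonal}. A cell with $0<\mu<d$ is a \term{saddle cell}. Identity \eqref{eq:identity} starts from $\beta_\mu$ tokens in each cell $(\mu,k)$. A monomial $t^\mu u^{k-1}$ then acts as follows:
\begin{itemize}
\item in $B$, it is a \term{birth} of two tokens, in the cells $(\mu,k)$ and $(\mu+1,k)$;
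\item in $\Ddn$, it is a \term{slide down} of one token from $(\mu,k+1)$ to $(\mu+a,k)$;
\item in $\Dup$, it is a \term{slide up} of one token from $(\mu+a+1,k)$ to $(\mu+1,k+1)$.
\end{itemize}
By admissibility, the slides are exactly the steps along a diagonal that end in a saddle cell. Each slide leaves a double point behind. Forgetting the double points gives an explicit criterion. We state it for $d>a$, since for $d\leq a$ there are no slides and one gets \eqref{eq:classical} for each band.

\begin{theorem}\label{thm:smooth}
Let $d>a$, and let $c_\mu(k)$ be nonnegative integers, for $0\leq\mu\leq d$ and $1\leq k\leq n$. Let $m_j$ and $M_j$ be the entries with $\mu=0$ and with $\mu=d$ on the $j$-th diagonal, or zero if there is no such cell. If the $c_\mu(k)$ count the smooth critical points of a generalized Morse family, then
\begin{equation}\label{eq:total}
\sum_{\mu,k}\big(c_\mu(k)-\beta_\mu\big)t^{\mu+a(k-1)}=(1+t)\sum_{j\geq0}r_jt^j
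\end{equation}
for a polynomial $\sum r_jt^j$ whose coefficients satisfy
\begin{equation}\label{eq:extremes}
r_j\geq\max(m_j-1,0)+\max(M_{j+1}-1,0).
\end{equation}
If $M$ has a perfect Morse function, these conditions are also sufficient.
\end{theorem}

\begin{table}[ht]
\centering
\begin{tabular}{|c|cccc|cccc|cccc|}
\hline
&\multicolumn{4}{c|}{(a)}&\multicolumn{4}{c|}{(b)}&\multicolumn{4}{c|}{(c)}\\
$\mu$&0&1&2&3&0&1&2&3&0&1&2&3\\ \hline
$k=3$&1&3&3&1&1&6&4&1&0&2&3&1\\
$k=2$&1&3&3&1&0&0&0&0&0&2&2&0\\
$k=1$&1&3&3&1&1&4&6&1&1&3&2&0\\ \hline
\end{tabular}
\vskip .1in
\caption{Arrays $c_\mu(k)$ for three real bands over $\T^3$. Array (a) comes from separated bands. Array (b) also occurs, with $\Ddn=1+3t$ and $\Dup=(3+t)u$. Array (c), together with $D=(1+t)(1+u)$, satisfies the Morse inequalities of every band but does not occur.}
\label{tab:arrays}
\end{table}

Let us indicate where the identity comes from. The Rayleigh quotient
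\begin{equation}\label{eq:rayleigh}
f(x,[v])=\frac{\langle v,F(x)v\rangle}{\langle v,v\rangle},\qquad (x,[v])\in M\times\FF\PP^{n-1},
\end{equation}
is smooth, and it is critical exactly when the projector onto $[v]$ is a multiplier. By (N), it does not see the non-smooth critical points. The bands are the rows of a spectral sequence for the sublevel sets of $f$, and so their non-smooth contributions must cancel. We apply this cancellation to every group of consecutive bands and combine the results by Hall's marriage theorem. Points of higher multiplicity are first split into double points by a local change of the family. This accounts for the product in \eqref{eq:CD}, and it makes the proof independent of the homology computations of \cite{BZ}. The converse is proved by explicit constructions.

Several of these ideas have predecessors. Lewin \cite{Lew04} used the energy as a joint function of the parameters and the state to find transition states of molecules. The spectral sequence is due to Agrachev; see \cite{AL12} and also \cite{Agr11}. For $n=2$, our three groups of bands correspond to the three Morse complexes of a manifold with boundary \cite[Section 2.4]{KM}, the manifold being the product of $M$ with the ball of density matrices. In that picture the splitting is an analogue of pushing a critical point to the boundary \cite{BNR}. In physical terms, it tilts a cone of type I into a cone of type II \cite{Sol15}.

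\section{Examples, applications and an open question}

\subsection{Examples}

\begin{example}
Let $h=1+e^{ix_1}+e^{ix_2}$ on $\T^2$. The real family
\[
F=\begin{pmatrix}\re h&\im h\\ \im h&-\re h\end{pmatrix}
\]
has the bands $\mp|h|$ of graphene. The function $|h|$ has one maximum, three saddles and two conical zeros. Hence $C_F=1+3t+3tu+t^2u$ and $D_F=2$, and \eqref{eq:identity} holds with $B=0$ and $\Ddn=\Dup=1$. The maximum of the lower band has slid up and the minimum of the upper band has slid down. Both have become saddles.
\end{example}

\begin{example}
A single slide can be seen in the family
\[
F_\tau(y,w)=\begin{pmatrix}-y^2&\bar w\\ w&-y-\tau\end{pmatrix},\qquad (y,w)\in\R\times\FF.
\]
For $\tau\neq0$, one eigenvalue equals $-y^2+|w|^2/\tau$ to second order at the origin. For $\tau<0$ this is a maximum of $\lambda_1$, and there is no other critical point. For $\tau>0$ it is a point of index $1$ of $\lambda_2$. A double critical point has then appeared at $w=0$, $y^2-y=\tau$, $y<0$.
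\end{example}

\subsection{Some applications}

The first consequence is that band crossings never lower the total number of smooth critical points below its minimum for separated bands.

\begin{corollary}\label{cor:total}
A generalized Morse family has at least $n(\beta_0+\dots+\beta_d)$ smooth critical points. Moreover,
\begin{equation}\label{eq:saddles}
\sum c_\mu(k)\geq\sum\beta_\mu,
\end{equation}
where both sums run over the saddle cells $(\mu,k)$ of any one diagonal. In particular, over $\T^d$ there are at least $n2^d$ smooth critical points, and over $\T^3$
\begin{equation}\label{eq:six}
c_1(k)+c_2(k-1)\geq6,\qquad k=2,\dots,n.
\end{equation}
Over a torus all these bounds are sharp.
\end{corollary}

\begin{proof}
Births only add tokens. Slides preserve the number of tokens on each diagonal and always end in a saddle cell. This gives the first two claims. For $\FF=\R$, inequality \eqref{eq:six} is a case of \eqref{eq:saddles}. For $\FF=\C$ it is the sum of two cases. The diagonal family with entries $k+\sum_i\cos x_i$ gives equality throughout.
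\end{proof}

\begin{remark}
In \cite[Corollary 2.5]{BZ}, inequality \eqref{eq:six} has $4$ in place of $6$. Table~\ref{tab:arrays}(c) shows that the inequalities for separate bands cannot give more.

The gap grows exponentially with $d$. Let $\FF=\R$, and suppose that the double points between any two adjacent bands are counted by the same polynomial $D(t)$. The inequality for an inner band then allows the smooth part $(1+t)^d-(1+t^2)D(t)$. Choose $D$ by cancelling the binomial coefficients of even index from both ends toward the middle, and likewise those of odd index. This leaves only $|\re(1+i)^d|+|\im(1+i)^d|\leq2^{(d+1)/2}$ smooth points in each inner band. The true minimum is $2^d$ per band on average.
\end{remark}

The next consequence decides when every individual band must have a smooth critical point.

\begin{corollary}\label{cor:empty}
Let $M=\T^d$ with $d>a$, let $L=\lfloor(d-1)/a\rfloor$, and let $K\subset\{1,\dots,n\}$. The following are equivalent.
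\begin{enumerate}
\item There is a generalized Morse family in which no band $\lambda_k$ with $k\in K$ has a smooth critical point.
\item The set $K$ contains neither $1$, nor $n$, nor $L$ consecutive integers.
\end{enumerate}
In particular, for $n\geq3$ a band without smooth critical points is possible if and only if $d\geq2a+1$.
\end{corollary}

\begin{proof}
The cells $(0,1)$ and $(d,n)$ are alone on their diagonals, so their tokens cannot move. For any $L$ consecutive bands there is a diagonal whose saddle cells lie exactly in these bands, with $\mu=La,\dots,2a,a$. By \eqref{eq:saddles}, one of these bands has a smooth critical point. Thus (1) implies (2).

Assume (2), and take a cell $(\mu,k)$ with $k\in K$. The integers $k'$ with $0<\mu+a(k-k')<d$ form an interval of at least $L$ elements. It contains one of $k-1,k,k+1$, and so it meets $\{1,\dots,n\}$. Either it lies in that set, or it contains $1$ or $n$. In both cases the diagonal of $(\mu,k)$ has a saddle cell in a band outside $K$. Slide the tokens of $(\mu,k)$ to that cell, and apply Theorem~\ref{thm:converse}.
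\end{proof}

\begin{remark}
The types of the critical points do not change under $C^\infty$-small perturbations (Lemma~\ref{lem:normal}). Over $\T^d$ the families of Theorem~\ref{thm:converse} can therefore be taken to be trigonometric polynomials, that is, Bloch Hamiltonians of tight-binding models of finite range.
\end{remark}

\begin{remark}
Theorems~\ref{thm:identity}, \ref{thm:converse} and~\ref{thm:smooth} also hold for self-adjoint endomorphisms of any vector bundle of rank $n$, such as the bundle of an isolated group of Bloch bands. All our modifications take place in charts. In Section~\ref{sec:windows} one replaces $M\times\FF\PP^{n-1}$ by the projectivized bundle and uses the Leray--Hirsch theorem. The answer does not depend on the bundle.
\end{remark}

\subsection{An open question}

Our results describe the smooth and non-smooth parts of all the Morse polynomials. These do not distinguish a critical point of multiplicity $\nu\geq3$ from the $2^{\nu-2}$ double points into which it splits. We do not know which lists of types $(\nu,\mu,k)$ occur when such points are present. We also do not know the analogue of Theorem~\ref{thm:converse} for families with a prescribed symmetry, such as $F(-x)=\overline{F(x)}$.

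\section{A normal form and its consequences}\label{sec:normal}

The conditions \eqref{eq:critical} are closed, and the multipliers range over a compact set. This gives the following lemma.

\begin{lemma}\label{lem:compact}
Suppose that $F_j\to F$ in $C^1$ on a compact set, and that $(x_j,\lambda^{(j)},\rho_j)$ solves \eqref{eq:critical} for $F_j$, with $x_j$ in that set. Then a subsequence converges to a solution of \eqref{eq:critical} for $F$.
\end{lemma}

Definition~\ref{def:critical} is invariant under conjugation by a smooth family of unitary matrices. Indeed, such a conjugation adds to $dF$ a commutator with $F$, and the compression of this commutator to an eigenspace vanishes.

Let $\lambda$ be an eigenvalue of $F(x_0)$ of multiplicity $\nu$. The corresponding Riesz projector is smooth near $x_0$ \cite[Chapter II]{Kato}. Hence $F$ is locally conjugate to a sum $F'\oplus F''$, where the \term{block} $F'$ has size $\nu$, $F'(x_0)=\lambda I$, and the spectra of $F'$ and $F''$ are disjoint. A \term{local modification} changes $F'$ on a small neighborhood of $x_0$, by an amount small enough to keep the spectra disjoint. It does not affect the critical points of $F''$. Below, ``arbitrarily small'' refers to the support and the uniform norm of the change.

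\begin{lemma}\label{lem:normal}
Let $F$ be generalized Morse.
\begin{enumerate}
\item\label{it:stable} It has finitely many critical points. Every family sufficiently close to it in $C^\infty$ is generalized Morse, with the same list of types.
\item\label{it:form} Let $(x_0,\lambda)$ have type $(\nu,\mu,k)$. After an arbitrarily small local modification, which preserves the critical points and their types, the block has the form
\begin{equation}\label{eq:normal}
F'=\big(\lambda+Q(z)\big)I+X
\end{equation}
in coordinates $(X,z)\in\Sym_\nu^0\times\R^{d-s(\nu)}$ centered at $x_0$. Here $Q$ is a non-degenerate quadratic form of index $\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (N), $\Ran\cH_{x_0}$ is a hyperplane that does not contain $I$. So the traceless part $X$ of $F'$ is a submersion. Complete it to coordinates $(X,z)$. Then $F'=g(X,z)I+X$ for a smooth function $g$, and the last equation in \eqref{eq:critical} reads
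\[
\partial_zg=0,\qquad \rho=I/\nu-\nabla_Xg.
\]
By (N), the matrix $I/\nu-\nabla_Xg$ is positive definite near the origin. Wherever it is positive definite, the equation $(F'-\lambda)\rho=0$ forces $X=0$. In such a region, the critical points of the block therefore correspond exactly to those of $z\mapsto g(0,z)$. They satisfy (N), and (S) means that they are non-degenerate for this function.

It follows that the critical points are isolated, and so finite in number. The block, the coordinates and $g$ depend continuously on $F$. Hence each critical point persists uniquely under a small perturbation and keeps its type. By Lemma~\ref{lem:compact}, no others appear. This proves \eqref{it:stable}.

For \eqref{it:form}, take cutoff functions $\chi_1(X)$ and $\chi_2(z)$ with values in $[0,1]$ and small supports, equal to $1$ near $0$. Choosing $\chi_1$ as a slowly varying function of $\log|X|$, we can arrange $|X|\,|\nabla\chi_1|\leq\eps$. Put
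\[
g_1=g-\chi_1\chi_2\,\big(g(X,z)-g(0,z)\big).
\]
Then $\nabla_Xg_1=(1-\chi_1\chi_2)\nabla_Xg+O(\eps)$. By convexity, $I/\nu-\nabla_Xg_1$ is positive definite for small $\eps$. Since $g_1(0,z)=g(0,z)$, the critical points and their types are unchanged. Near the origin $g_1$ depends only on $z$, and the Morse lemma gives \eqref{eq:normal}.
\end{proof}

Adding to $g$ a small multiple of a cutoff function moves one critical value. By part \eqref{it:stable}, we can thus make all critical values distinct without changing the types.

\section{Splitting a point of multiplicity}\label{sec:split}

\begin{proposition}\label{prop:split}
Let $F$ be generalized Morse, with a critical point of type $(r+1,\mu,k)$, where $r\geq1$. An arbitrarily small local modification replaces this point by two non-degenerate critical points, of types
\[
(r,\,\mu,\,k+1)\qquad\text{and}\qquad(r,\,\mu+ar+1,\,k),
\]
and creates no others.
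\end{proposition}

\begin{proof}
We may assume \eqref{eq:normal}, with critical value $0$. Write
\[
X=\begin{pmatrix}X'-yI_r&w\\ w^*&ry\end{pmatrix},\qquad X'\in\Sym_r^0,\quad w\in\FF^r,\quad y\in\R.
\]
Choose an odd compactly supported function $b$ such that $\alpha(y)=-y+b(y)$ has the following properties: $-2\leq\alpha'<1$, and $\alpha'$ has exactly two zeros $y_-<0<y_+$, both simple. Then $\alpha'>0$ between them. Replacing $b(y)$ by $\eps b(y/\eps)$, we make both $b$ and its support of size $O(\eps)$. Fix a cutoff function $\eta(X',w,z)$ with values in $[0,1]$, equal to $1$ near $0$. The modified block is
\[
F'=Q(z)I+\begin{pmatrix}X'+(-y+\eta\,b(y))I_r&w\\ w^*&ry\end{pmatrix}.
\]

Consider a critical point of $F'$, with value $\lambda$ and multiplier
\[
\rho=\begin{pmatrix}\rho'&\sigma\\ \sigma^*&1-\theta\end{pmatrix},\qquad\theta=\Tr\rho'.
\]
The $y$-component of $\Tr(\rho\,dF')=0$ is
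\begin{equation}\label{eq:splity}
\theta\,(1-\eta\,b'(y))=r(1-\theta).
\end{equation}
Since $b'\geq-1$, it gives $\theta\geq1/3$. The other components give
\[
\rho'=\frac\theta r I_r+O(\eps),\qquad \sigma=O(\eps),\qquad z=O(\eps),
\]
where all the errors come from $b\,d\eta$. In particular, the inverse of $\rho'$ is bounded. The equation $(F'-\lambda)\rho=0$ now shows that the first $r$ columns of $F'-\lambda$ are $O(\eps)$. Thus $X'$ and $w$ are $O(\eps)$ as well.

For small $\eps$, the critical point therefore lies where $\eta\equiv1$. There the errors vanish, and so
\[
X'=0,\quad w=0,\quad z=0,\quad\sigma=0,\quad\lambda=\alpha(y).
\]
Suppose that $\theta<1$. Then $\alpha(y)=ry$, and $\alpha'(y)<0$ by \eqref{eq:splity}. But $\alpha(y)-ry$ is strictly decreasing and vanishes only at $y=0$, where $\alpha'>0$. Hence $\theta=1$ and $y=y_\pm$.

These two points are indeed critical, and they have multiplicity $r$. At each of them $\Ran\cH=\Sym_r^0$, so (N) holds. By Lemma~\ref{lem:hessian}, half the Hessian along the stratum, at the tangent vector $(\dot y,\dot w,\dot z)$, is
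\[
Q(\dot z)+\frac12\alpha''(y_\pm)\,\dot y^2+\frac{|\dot w|^2}{r\,(\alpha(y_\pm)-ry_\pm)}.
\]
At $y_-$ the last two terms are positive, and the $r$-fold eigenvalue lies above $ry$. At $y_+$ they are negative, and it lies below $ry$. This gives the stated types.
\end{proof}

In terms of the monomials $t^\mu u^{k-1}$, the splitting is multiplication by $u+t^{ar+1}$. For $r\geq2$ it therefore changes neither polynomial in \eqref{eq:CD}.

\begin{corollary}\label{cor:reduce}
For every generalized Morse family there is another one, with the same $C_F$ and $D_F$, whose critical points are all smooth or double and have distinct critical values.
\end{corollary}

\section{Topological change in a group of bands: proof of Theorem~\ref{thm:identity}}\label{sec:windows}

We assume that $F$ has the properties in Corollary~\ref{cor:reduce}, and write
\[
C_F=\sum_{k=1}^nC_k(t)u^{k-1},\qquad D_F=\sum_{k=1}^{n-1}D_k(t)u^{k-1},\qquad D_0=D_n=0.
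\]
Choose non-critical levels $E_0<\dots<E_N$ such that $E_0<\min\lambda_1$, $E_N>\max\lambda_n$, and each interval $(E_{i-1},E_i)$ contains exactly one critical value. Put $M_k^i=\{\lambda_k\leq E_i\}$. Cohomology means sheaf cohomology with coefficients in $\Bbbk$.

\begin{lemma}\label{lem:oneband}
Consider the critical point with value in $(E_{i-1},E_i)$, and the groups $H^*(M_l^i,M_l^{i-1})$ for $1\leq l\leq n$.
\begin{enumerate}
\item If the point has type $(1,\mu,k)$, their Poincar\'e polynomial is $t^\mu$ for $l=k$, and zero otherwise.
\item If it has type $(2,\mu,k)$, their Poincar\'e polynomial is $t^{\mu+a+1}$ for $l=k$, $t^\mu$ for $l=k+1$, and zero otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
This is the case $\nu\leq2$ of the theory in \cite{BZ}. We include a short argument.

Suppose that $(x,\lambda_l(x))$ is not critical. Separation of convex sets gives a vector $\xi$ with $\cH_x(\xi)>0$. This condition is convex in $\xi$. It is also open in $(x,\xi)$, because limits of eigenvectors of $\lambda_l$ are eigenvectors of $\lambda_l$. Near any compact set of such points $x$, a partition of unity therefore gives a smooth vector field with $\cH_x(\xi)\geq I$. By first-order perturbation theory, $\lambda_l$ grows along its flow at rate at least $1$. The flow shows that the inclusion of one sublevel set in another is a homotopy equivalence if no critical point lies between the two levels.

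The proof of \cite[Theorem 3.2]{Milnor} changes the function only inside a Morse chart, and then uses such a flow. It applies here as well, and shows that passing a smooth critical point of index $\mu$ attaches a $\mu$-cell. This proves (1).

For (2), apply Proposition~\ref{prop:split} with $r=1$. Take the modification so small that the eigenvalues it changes stay in $(E_{i-1},E_i)$. The sets $M_l^i$ and $M_l^{i-1}$ are then unchanged. Between these levels there are now two smooth critical points, one of index $\mu+a+1$ in band $k$ and one of index $\mu$ in band $k+1$. The previous argument applies to each band.
\end{proof}

To treat several bands at once, we use complexes of sheaves. We need only the following standard facts \cite[Chapters I and II]{KS}.
\begin{itemize}
\item The derived direct image under a proper map commutes with restriction to a subset of the base. In particular, its stalks compute the cohomology of the fibers.
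\item A bounded complex has canonical truncations. They present it as an iterated extension of its shifted cohomology sheaves.
\item For compact sets $A'\subset A$, the groups $H^*(A,A';\cG)=H_c^*(A\setminus A';\cG)$ have long exact sequences, both for triples of sets and for distinguished triangles of complexes.
\end{itemize}

With $f$ as in \eqref{eq:rayleigh}, define
\begin{gather*}
A_i=M\times[E_0,E_i],\qquad Z_k=\{(x,E)\in A_N:\lambda_k(x)\leq E\},\\
Y=\{(x,E,[v])\in A_N\times\FF\PP^{n-1}:f(x,[v])\leq E\}.
\end{gather*}
Let $\pi\colon Y\to A_N$ be the projection, and let $\cG=R\pi_*\Bbbk_Y$.

\begin{lemma}\label{lem:layers}
The cohomology sheaf of $\cG$ in degree $a(k-1)$ is the constant sheaf $\Bbbk_{Z_k}$ on the closed set $Z_k$, for $1\leq k\leq n$. The other cohomology sheaves vanish.
\end{lemma}

\begin{proof}
Let $V$ be the sum of the eigenspaces of $F(x)$ with eigenvalues at most $E$. Shrinking the component of $v$ in $V^\perp$ deformation retracts the fiber over $(x,E)$ onto $\PP(V)$. Let $h\in H^a(\FF\PP^{n-1})$ be the generator; here we use $\Bbbk=\Z_2$ in the real case. The classes $h^{k-1}$ with $k\leq\dim V$ form a basis of the cohomology of the fiber. Thus $h^{k-1}$ defines a surjection from the constant sheaf onto the cohomology sheaf of degree $a(k-1)$. The latter has nonzero stalk exactly on $Z_k$.
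\end{proof}

\begin{proposition}\label{prop:windows}
There are polynomials $R_k(t)\succeq0$ such that
\begin{equation}\label{eq:single}
C_k+D_{k-1}+t^{a+1}D_k=P_M+(1+t)R_k,\qquad 1\leq k\leq n.
\end{equation}
For all $1\leq p\leq q\leq n$ they satisfy
\begin{equation}\label{eq:window}
\sum_{k=p}^qt^{a(k-1)}R_k-\sum_{k=p}^{q-1}t^{ak}D_k\succeq0.
\end{equation}
\end{proposition}

\begin{proof}
Let $\cG_{p,q}=\tau_{\geq a(p-1)}\tau_{\leq a(q-1)}\cG$. It is an iterated extension of the \term{layers} $\Bbbk_{Z_k}[-a(k-1)]$ with $p\leq k\leq q$. Lowering $E$ retracts $Z_k\cap A_i$ onto the graph of $\lambda_k$ over $M_k^i$, for all $i$ at once. Therefore
\[
H^*(A_i,A_{i-1};\Bbbk_{Z_k})\cong H^*(M_k^i,M_k^{i-1}),
\]
and these groups are given by Lemma~\ref{lem:oneband}. In the same way,
\begin{equation}\label{eq:full}
H^*(A_i,A_{i-1};\cG)\cong H^*\big(\{f\leq E_i\},\{f\leq E_{i-1}\}\big).
\end{equation}

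Let $h_i(t)$ be the Poincar\'e polynomial of $H^*(A_i,A_{i-1};\cG_{p,q})$. If at most one layer of $\cG_{p,q}$ has nonzero relative cohomology, then $h_i$ is the sum of the polynomials of the layers. The only other case is that of a point of type $(2,\mu,k)$ with $p\leq k<q$. In that case the layers of $\cG$ outside $[p,q]$ have zero relative cohomology, so $\cG_{p,q}$ and $\cG$ have the same relative cohomology. The multiplier of the double point has rank two, so $f$ has no critical value in $[E_{i-1},E_i]$. By \eqref{eq:full}, $h_i=0$. The two layers would have contributed $(1+t)t^{\mu+ak}$ together. Summing over $i$, we get
\begin{equation}\label{eq:sumh}
\sum_ih_i=\sum_{k=p}^qt^{a(k-1)}\big(C_k+D_{k-1}+t^{a+1}D_k\big)-(1+t)\sum_{k=p}^{q-1}t^{ak}D_k.
\end{equation}

We next compute $H^*(A_N,A_0;\cG_{p,q})$. The complex vanishes on $A_0$. Each $Z_k$ deformation retracts onto $M\times\{E_N\}$. So restriction to $M\times\{E_N\}$ is an isomorphism on the cohomology of each layer, and hence on that of $\cG_{p,q}$. Over $M\times\{E_N\}$ the space $Y$ is the product $M\times\FF\PP^{n-1}$, and $\cG$ is the direct sum of its layers there. The Poincar\'e polynomial is therefore $P_M\sum_{k=p}^qt^{a(k-1)}$.

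As in \cite[\S5]{Milnor}, the exact sequences of the triples $(A_i,A_{i-1},A_0)$ now give
\[
\sum_ih_i=P_M\sum_{k=p}^qt^{a(k-1)}+(1+t)R_{p,q},\qquad R_{p,q}\succeq0.
\]
For $p=q$, this and \eqref{eq:sumh} give \eqref{eq:single}. Substituting \eqref{eq:single} into \eqref{eq:sumh} then identifies $R_{p,q}$ with the left side of \eqref{eq:window}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:identity}]
Fix $j$. Let $\varrho_k$ and $\delta_k$ be the coefficients of $t^j$ in $t^{a(k-1)}R_k$ and in $t^{ak}D_k$. Form a bipartite graph with $\delta_k$ left vertices and $\varrho_k$ right vertices labeled $k$, for each $k$. Join each left vertex labeled $k$ to all right vertices labeled $k$ or $k+1$.

The labels of a set of left vertices split into maximal intervals $[p,q-1]$. The corresponding intervals $[p,q]$ of right labels are disjoint. By \eqref{eq:window},
\[
\delta_p+\dots+\delta_{q-1}\leq\varrho_p+\dots+\varrho_q.
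\]
So every set of left vertices has at least as many neighbors as elements. By Hall's marriage theorem, some matching covers all left vertices.

Do this for every $j$. Write $D_k=\Ddn_k+\Dup_k$, where $\Ddn_k$ counts the vertices matched to the label $k$, and $\Dup_k$ those matched to the label $k+1$. Then
\[
R_k=B_k+t^a\Ddn_k+\Dup_{k-1},\qquad B_k\succeq0.
\]
Insert this into \eqref{eq:single}, multiply by $u^{k-1}$ and sum over $k$. With $B=\sum B_ku^{k-1}$, and likewise for $\Ddn$ and $\Dup$, we obtain
\[
C_F+(u+t^{a+1})(\Ddn+\Dup)=P_M[n]+(1+t)\big(B+t^a\Ddn+u\Dup\big).
\]
This is \eqref{eq:identity}. The stratum of a double point has dimension $d-a-1$, so $\deg D_k\leq d-a-1$. Then \eqref{eq:single} gives $\deg R_k\leq d-1$. Hence the triple is admissible.
\end{proof}

\section{Births and slides: proof of Theorem~\ref{thm:converse}}\label{sec:construction}

We realize each move of Section~\ref{sec:tokens} by a change of the family. Births will be needed both for smooth and for double points.

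\begin{lemma}\label{lem:birth}
Suppose that the bands $k,\dots,k+\nu-1$ are given near a point by the block
\[
F'=\big(c+y+Q(z)\big)I+\delta X
\]
in coordinates $(y,z,X)\in\R\times\R^{d-s(\nu)-1}\times\Sym_\nu^0$. Here $\delta>0$, and $Q$ is non-degenerate of index $\mu$. Then an arbitrarily small local modification creates exactly two critical points. They are non-degenerate, of types $(\nu,\mu,k)$ and $(\nu,\mu+1,k)$.
\end{lemma}

\begin{proof}
Fix a cutoff function $\eta(z,X)$ equal to $1$ near $0$, and replace $y$ by $y+\eta\,b(y)$. Here $b$ is uniformly small and has small support. We choose it so that $y+b(y)$ has exactly two critical points, a non-degenerate maximum and a non-degenerate minimum.

For fixed $y$, the new block is a constant plus a $C^1$-small perturbation of $Q(z)I+\delta X$. The only critical point of the latter family is at the origin. By Lemma~\ref{lem:compact}, all critical points lie where $\eta\equiv1$. So they are given by $z=0$, $X=0$ and $1+b'(y)=0$. They satisfy (N) with $\rho=I/\nu$. On the stratum $X=0$ the eigenvalue is $c+y+b(y)+Q(z)$, which gives the types.
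\end{proof}

A slide cannot be made by a small modification of separated bands, since the bands must first be brought together. We do this along an arc. Suppose that on an open set
\[
F=\diag(\phi_1,\dots,\phi_n),\qquad\phi_1<\dots<\phi_n.
\]
Let $x_0$ be a non-degenerate critical point of $\phi_k$. An embedded arc $\gamma\colon[0,1]\to M$ in this set, with $\gamma(0)=x_0$, is a \term{descending arc} if
\begin{itemize}
\item $(\phi_k\circ\gamma)''(0)<0$, and $(\phi_k\circ\gamma)'<0$ on $(0,1]$;
\item for every $j>k$, $(\phi_j\circ\gamma)'<0$ on $[0,1]$, and $\phi_j(\gamma(1))<\phi_k(x_0)$.
\end{itemize}
An \term{ascending arc} is a descending arc for $-F$, with the order of the bands reversed. Both notions are stable under $C^2$-small perturbations of $\gamma$ that fix $\gamma(0)$.

\begin{proposition}\label{prop:slide}
Let $x_0$ have index $\mu$ and a descending arc $\gamma$. Let $m\geq1$ satisfy $k+m\leq n$ and $\mu-am\geq1$. Then $F$ can be changed in an arbitrarily thin neighborhood of $\gamma$ so that this critical point is replaced by $m+1$ non-degenerate critical points, of types
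\[
(1,\,\mu-am,\,k+m)\qquad\text{and}\qquad\big(2,\,\mu-a(l+1)-1,\,k+l\big),\quad 0\leq l<m.
\]
All other critical points and their types are unchanged.
\end{proposition}

These are exactly the types prescribed for $m$ consecutive slides up.

\begin{proof}
Assume that $\phi_k(x_0)=0$.

\emph{Step 1: coordinates.} Prolong $\gamma$ slightly beyond $x_0$, and foliate a tube around it by parallel arcs. On each arc $\phi_k$ has a single critical point, a non-degenerate maximum. Let $g(x')$ be its value, where $x'$ labels the arcs. The signed square root of $g-\phi_k$ is then a smooth coordinate $y$ along the arcs. Applying the Morse lemma to $g$, we get
\[
\phi_k=-y^2+Q(x')
\]
on a tube $\{-y_0\leq y\leq y_1,\ |x'|\leq\eps\}$, in which $\gamma$ is the part $y\geq0$ of the axis. The form $Q$ has index $\mu-1\geq am$. So we may write
\[
x'=(w,z),\qquad w\in\FF^m,\qquad Q=-|w|^2+Q_0(z),
\]
where $Q_0$ has index $\mu-1-am$. We shrink $y_0$ and $\eps$ so that $\partial_y\phi_j<0$ on the tube for all $j>k$.

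\emph{Step 2: lowering the next $m$ bands.} Let $k<j\leq k+m$. On the axis, $\phi_j$ decreases, is positive at $y=0$, and is negative at $y_1$. The band $\phi_{k-1}$, if present, is bounded above there by a negative constant. We can therefore choose a function $\alpha_j(y)$ such that
\[
\alpha_j'<0,\qquad \phi_{k-1}(y,0)<\alpha_j(y)\leq\phi_j(y,0),
\]
with $\alpha_j=\phi_j(\cdot,0)$ near both ends and $\alpha_j=-y$ near $0$. Let $\chi(y)$ be a cutoff function, equal to $1$ near $0$ and supported in an interval where $\alpha_j=-y$. Put
\begin{align*}
\widehat\psi_j&=\alpha_j(y)+\chi(y)Q(x')+(1-\chi(y))\big(\phi_j(y,x')-\phi_j(y,0)\big),\\
\psi_j&=\eta(x')\widehat\psi_j+(1-\eta(x'))\phi_j.
\end{align*}
Here $\eta$ takes values in $[0,1]$, equals $1$ near $0$, and has sufficiently small support. Then:
\begin{itemize}
\item $\psi_j=\phi_j$ near the boundary of the tube, and $\psi_j=-y+Q(x')$ near the origin;
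\item $\partial_y\psi_j<0$, and $\psi_j(0,x')\geq Q(x')$;
\item $\phi_{k-1}<\psi_j<\phi_{k+m+1}$, whenever these bands exist.
\end{itemize}
By the last property, we need only study the block $\diag(\phi_k,\psi_{k+1},\dots,\psi_{k+m})$. Denote its basis vectors by $e_0,\dots,e_m$. A multiplier of this block satisfies
\[
-2y\rho_{00}+\sum_{i=1}^m\rho_{ii}\,\partial_y\psi_{k+i}=0.
\]
For $y>0$ this is impossible. For $y<0$ it requires both $\rho_{00}$ and some $\rho_{ii}$ to be positive, and hence $\phi_k=\psi_{k+i}$. This is also impossible, since $\psi_{k+i}>Q(x')>\phi_k$ there. So $y=0$ and $\rho=e_0e_0^*$, and then $x'=0$. The block thus has a single critical point, at the origin, with the single multiplier $e_0e_0^*$.

\emph{Step 3: coupling.} Let $\kappa>0$ be small. Put $\tau_i=i\kappa^3$ and $T=\diag(\tau_1,\dots,\tau_m)$. Using a fixed cutoff function, perturb the block so that near the origin it equals
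\[
F'=Q(x')I+\begin{pmatrix}-y^2&\kappa w^*\\ \kappa w&-yI_m-T\end{pmatrix}.
\]
By Lemma~\ref{lem:compact}, as $\kappa\to0$ all critical points of the block tend to the origin, and their multipliers
\[
\rho=\begin{pmatrix}\theta&\sigma^*\\ \sigma&\rho'\end{pmatrix}
\]
have $\theta\to1$. The equation $\Tr(\rho\,dF')=0$ reads
\[
z=0,\qquad w=\kappa\sigma,\qquad 2\theta y=\theta-1.
\]
In particular, $y\leq0$. Put $\lambda'=\lambda-Q(x')$. The first column of $(F'-\lambda)\rho=0$ gives
\[
(\lambda'+y^2)\theta=\kappa^2|\sigma|^2,\qquad
\big(\kappa^2\theta-y-\tau_i-\lambda'\big)\sigma_i=0\quad(1\leq i\leq m).
\]
Since $\rho\geq0$, we have $|\sigma|^2\leq\theta(1-\theta)$, and so $\lambda'\leq\kappa^2(1-\theta)$. The factor in front of $\sigma_i$ is therefore at least $\kappa^2(2\theta-1)-m\kappa^3$, which is positive. Hence $\sigma=w=0$ and $\lambda=-y^2$.

If $\theta=1$, the point is the origin. If $\theta<1$, then $y<0$ and $\rho'\neq0$. In that case $-y^2=-y-\tau_i$ for exactly one $i$, and $y$ is the negative root of this equation. Conversely, each of these $m+1$ points satisfies \eqref{eq:critical}.

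\emph{Step 4: the types.} At the origin the eigenvalue $0$ is simple, and it lies above the $m$ eigenvalues $-\tau_i$. By Lemma~\ref{lem:hessian}, half its Hessian is
\[
-\dot y^2+Q_0(\dot z)+\sum_{i=1}^m\Big(\frac{\kappa^2}{\tau_i}-1\Big)|\dot w_i|^2.
\]
For small $\kappa$ this form is non-degenerate, of index $\mu-am$.

At the $i$-th of the other points, the eigenspace is spanned by $e_0$ and $e_i$. The range of $\cH$ is spanned by $\diag(-2y,-1)$ and the off-diagonal matrices. Its orthogonal complement is spanned by $\diag(\theta,1-\theta)$, so (N) holds. The tangent space of the stratum is $\{\dot y=0,\ \dot w_i=0\}$. On it, half the Hessian is
\[
Q_0(\dot z)+\sum_{j\neq i}\Big(\frac{\theta\kappa^2}{\tau_j-\tau_i}-1\Big)|\dot w_j|^2.
\]
This form is non-degenerate, of index $\mu-1-am+a(i-1)$. Exactly $l=m-i$ eigenvalues of the block lie below the double one. The type is therefore $(2,\mu-a(l+1)-1,k+l)$.
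\end{proof}

Replacing $F$ by $-F$ turns the type $(1,\mu,k)$ into $(1,d-\mu,n+1-k)$, and the type $(2,\mu,k)$ into $(2,d-a-1-\mu,n-k)$. So the same proposition realizes consecutive slides down along an ascending arc, with the prescribed double points.

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
\emph{Step 1: routing the tokens.} A monomial $t^{\mu+1}u^{k-1}$ in $\Ddn$ and a monomial $t^\mu u^{k-1}$ in $\Dup$ describe opposite slides between the same two cells. Remove as many such pairs as possible. They make no contribution to $C$. Their contribution to $\Ddn+\Dup$ is $(1+t)B'$, where $B'\succeq0$ and $\deg_tB'\leq d-a-2$.

On each diagonal, the remaining slides form an integer flow without directed cycles. It leads from the tokens counted by $P_\phi[n]+(1+t)B$ to those counted by $C$. Such a flow is a sum of directed paths, one for each token and possibly of length zero. It therefore suffices to construct a generalized Morse family with these properties:
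\begin{itemize}
\item its smooth critical points are counted by $P_\phi[n]+(1+t)B$;
\item its other critical points are double, and are counted by $(1+t)B'$;
\item each point that must slide up has a descending arc, each point that must slide down has an ascending arc, and these arcs are disjoint.
\end{itemize}
Proposition~\ref{prop:slide}, applied along each arc, will then finish the proof.

\emph{Step 2: the critical points.} Choose disjoint coordinate balls of three kinds. In each, $Q$ denotes a non-degenerate quadratic form, and we omit the additive constant in $\phi$.
\begin{enumerate}
\item[(i)] For each critical point of $\phi$, a ball in which $\phi=Q(x)$.
\item[(ii)] For each monomial $t^\mu u^{k-1}$ of $B$, counted with multiplicity, a ball in which $\phi=y+Q(z)$, with $Q$ of index $\mu$.
\item[(iii)] For each such monomial of $B'$, a ball with coordinates $(y,z,X)$, $X\in\Sym_2^0$, in which $\phi=y+Q(z)$, with $Q$ of index $\mu$.
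\end{enumerate}
Balls of the last two kinds exist around any regular point of $\phi$.

Let $G$ be a family that equals $\diag(1,\dots,n)$ on the balls of kinds (i) and (ii). Near the center of a ball of kind (iii), let $G$ be the same matrix with the block $\diag(k,k+1)$ replaced by $(k+\frac12)I+X$. Put $F=\phi I+\delta G$, with $\delta>0$ small. By Lemma~\ref{lem:compact}, its critical points lie in the balls of kind (i). So they are smooth and are counted by $P_\phi[n]$.

Now apply Lemma~\ref{lem:birth} in each remaining ball, with $\nu=1$ for kind (ii) and $\nu=2$ for kind (iii). This gives the first two properties. In the balls of kinds (i) and (ii), the family is still diagonal with strictly ordered entries $\phi_j$.

\emph{Step 3: the arcs.} A point that must slide up has index at least $a+1\geq2$. Hence the form $Q$ of its ball has a vector $e$ with $Q(e)<0$. For a point that must slide down, there is likewise a vector with $Q(e)>0$. We fix these vectors before choosing $\delta$, and make them short compared with the balls.

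In a ball of kind (i), take a linear function $\ell$ that vanishes on none of the chosen vectors, and fix their signs so that $\ell(e)>0$. Subtract $\eps j\ell$ from $\phi_j$, cutting it off near the boundary of the ball. For $\eps\ll\delta$, this only moves the critical point of $\phi_j$ to $x_j=\eps jp$, where $p\neq0$ is a fixed vector. For $0\leq r\leq1$,
\[
\frac{d}{dr}\phi_j(x_k+re)=2rQ(e)-\eps(j-k)\ell(e).
\]
If $Q(e)<0$, this gives the monotonicity required of a descending arc. The condition at the endpoint holds when $n\delta<|Q(e)|/2$ and $\eps$ is small. If $Q(e)>0$, the segment is an ascending arc.

In a ball of kind (ii), we have
\[
\phi_k=y+Q(z)+k\delta+\eta(z)b(y),\qquad \phi_j=y+Q(z)+j\delta\quad(j\neq k).
\]
Let $(y_*,0)$ be one of the two critical points, and suppose that $Q(e)<0$. Consider the segment $r\mapsto(y_*-\eps r,re)$, $0\leq r\leq1$. For $j>k$, the derivative of $\phi_j$ along it is $-\eps+2rQ(e)<0$. The derivative of $\phi_k$ is
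\[
2rQ(e)+b\,\partial_e\eta-\eps(1+\eta b').
\]
On the initial part of the segment, where $\eta\equiv1$, this equals $2rQ(e)+O(\eps^2r)$. On the rest, $r$ is bounded away from zero. So the derivative is negative for all $r>0$, and the second derivative is negative at $r=0$, if we choose first $b$ and then $\eps$ small. The condition at the endpoint holds as before, and the segment is a descending arc. If $Q(e)>0$, the segment $r\mapsto(y_*+\eps r,re)$ is an ascending arc.

The initial points of the arcs are distinct. If $d\geq3$, a small perturbation makes the arcs disjoint. If $d=2$, only maxima and minima can slide. A ball of kind (ii) then contains at most one arc. In a ball of kind (i) all arcs have the same direction $e$, and we choose $\ell$ so that $p$ is not parallel to $e$. So the arcs are again disjoint. If $d=1$, there are no slides.
\end{proof}

\section{Proof of Theorem~\ref{thm:smooth}: eliminating the non-smooth points}

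\begin{proof}[Proof of necessity]
Setting $u=t^a$ in \eqref{eq:identity} gives \eqref{eq:total}, with $\sum r_jt^j=B(t,t^a)$. Thus $r_j$ is the sum of the coefficients $B_{\mu,k}$ of $t^\mu u^{k-1}$ in $B$ over the $j$-th diagonal. No slide ends in a cell with $\mu=0$ or $\mu=d$, and $\beta_0,\beta_d\leq1$. Therefore
\[
c_0(k)\leq1+B_{0,k},\qquad c_d(k)\leq1+B_{d-1,k}.
\]
The coefficients that bound $m_j$ and $M_{j+1}$ in this way both lie on the $j$-th diagonal. They belong to different cells, since $d\geq2$. This proves \eqref{eq:extremes}.
\end{proof}

\begin{proof}[Proof of sufficiency]
Since $M$ has a perfect Morse function, $\beta_0=\beta_d=1$. By \eqref{eq:total}, $r_j$ can be nonzero only for $0\leq j\leq d-1+a(n-1)$. As $d>a$, each such diagonal has a cell with $\mu\leq d-1$. So we can place $r_j$ births between the diagonals $j$ and $j+1$. By \eqref{eq:extremes}, we can let at least $m_j-1$ of them have indices $(0,1)$, and at least $M_{j+1}-1$ of them have indices $(d-1,d)$.

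After these births, every diagonal holds the prescribed number of tokens, by \eqref{eq:total}. Every cell with $\mu=0$ or $\mu=d$ holds at least its prescribed number. So all shortages are in saddle cells. A token can reach any saddle cell of its diagonal by slides, because the cells it passes on the way are saddle cells too. We can therefore move the surplus tokens to fill the shortages. This produces an admissible triple for which the polynomial $C$ has coefficients $c_\mu(k)$, and Theorem~\ref{thm:converse} supplies the family.
\end{proof}

\appendix

\section{Second-order perturbation formula}

We record the version of second-order perturbation theory (compare \cite[Chapter II]{Kato}) that was used to compute indices.

\begin{lemma}\label{lem:hessian}
Let the critical point $(x_0,\lambda)$ satisfy (N), with multiplier $\rho$, eigenspace $\esp$ and stratum $S$. Let $\Gamma$ be the inverse of $\lambda-F(x_0)$ on $\esp^\perp$, extended by zero on $\esp$. Then $T_{x_0}S=\Ker\cH_{x_0}$. In any chart, half the Hessian of the eigenvalue along $S$, at the vector $\xi\in T_{x_0}S$, equals
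\[
\Tr\Big[\rho\,\big(\tfrac12\partial_\xi^2F+\partial_\xi F\;\Gamma\;\partial_\xi F\big)\Big].
\]
\end{lemma}

\begin{proof}
Take a curve $x(\tau)$ in $S$ with $x(0)=x_0$ and $\dot x(0)=\xi$. Along it, choose a smooth isometry $V(\tau)$ from $\FF^\nu$ onto the eigenspace, so that $FV=\lambda V$. At $\tau=0$ we have $\dot\lambda=0$, and so
\[
(\lambda-F)\dot V=\dot FV.
\]
It follows that $V^*\dot FV=0$, and that the component of $\dot V$ in $\esp^\perp$ is $\Gamma\dot FV$. In particular, $T_{x_0}S\subset\Ker\cH_{x_0}$. Both spaces have codimension $s(\nu)$, so they are equal.

Differentiating $FV=\lambda V$ twice and multiplying by $V^*$ gives
\[
\ddot\lambda\,I=V^*\ddot FV+2V^*\dot F\,\Gamma\dot FV.
\]
Take the trace against $V^*\rho V$. In $\ddot F=\partial_\xi^2F+dF(\ddot x)$, the second term contributes nothing, by \eqref{eq:critical}.
\end{proof}

\end{document}
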